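\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Flat Higgs potential and the $B-L$ breaking scale for arbitrary gauge mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classically conformal $B-L$ model, a flat Higgs potential at the Planck
scale relates the $Z'$ mass to the gauge coupling $g_{B-L}$. This relation has
been studied for particular values of the gauge mixing. We derive it for
arbitrary mixing at next-to-leading logarithmic order. For weak coupling and
$m_{Z'}$ up to several hundred TeV, the largest attainable value of
$g_{B-L}m_{Z'}$ is $3$--$4$ TeV. This is twice the leading-order value, because
a two-loop top quark term cancels most of the smallest one-loop portal. Above
$m_{Z'}\sim10^8$ GeV the bound disappears, and for an interval of mixings the
portal has the wrong sign for electroweak breaking. The sign is wrong already at
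the TeV scale if only the third generation is charged and the mixing vanishes at
the Planck scale. For $g_{B-L}\sim g_Y$, a $Z'$ boson above 5 TeV requires a
definite mixing, which makes its lepton couplings chiral.
\end{abstract}

\maketitle

\section{Introduction}

The Higgs mass term is the only dimensionful parameter of the Standard Model
(SM), and its smallness compared with the Planck scale is unexplained. Bardeen
suggested treating classical conformal invariance as the principle that removes
it \cite{Bardeen}. All masses must then come from dimensional transmutation, for
instance from the Coleman-Weinberg (CW) mechanism \cite{CW}. In the model of Iso,
Okada and Orikasa \cite{IOO}, this mechanism breaks a gauged $B-L$ symmetry, and a
portal coupling $\lambda'$ passes the breaking on to the Higgs doublet.

Iso and Orikasa added the condition that the Higgs potential is flat at the
Planck scale \cite{IO,Orikasa}. The mixing of the two U(1) gauge fields then
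generates a small negative $\lambda'$. With one-loop running in the $B-L$ sector
and no mixing at the electroweak scale, they obtained a curve in the
$(m_{Z'},\alpha_{B-L})$ plane and a breaking scale of a few TeV. They regarded
the choice of mixing as unimportant.

Later studies of flat potentials \cite{CJL,HIO,HY} also selected particular
mixings. The two-loop analysis of Haba and Yamaguchi \cite{HY} treats
U(1)$_\chi$. The two-loop top quark diagram for $\lambda'$ was noticed in
\cite{IOO} and used for naturalness estimates in \cite{IOO,DOP}. The two-loop beta
functions are given in \cite{CDM}. A recent three-loop study of Higgs criticality
\cite{KPZ} sets the portal and the mixing to zero at low energy. Gauge mixing also
enters the hierarchy generated from a different, custodially symmetric, boundary
condition in \cite{BLT}.

Here we remove the assumption on the mixing. We derive a sum rule for the Higgs
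mass parameter at next-to-leading logarithmic (NLL) order and minimize it over
the mixing. This gives the region of the $(m_{Z'},g_{B-L})$ plane that a flat
potential allows, and shows that the sign of the portal is not universal. To our
knowledge, neither the bound nor the change of sign has been obtained before.
All numbers below were computed by hand, and the integrands are tabulated.

\section{Classically conformal $B-L$ model with gauge mixing}

The gauge group is SU(3)$_c\times$SU(2)$_L\times$U(1)$_Y\times$U(1)$_{B-L}$. The
SM is extended by three right-handed neutrinos $N^i$ with $Q\equiv B-L=-1$ and a
singlet scalar $\Phi$ with $Q=2$, coupled through
$-\frac12Y_N^i\Phi\overline{N^{ic}}N^i+{\rm h.c.}$ We neglect the Dirac neutrino
Yukawa couplings, as is appropriate for a generic seesaw with Majorana masses well
below $10^6$ GeV. The potential and the abelian covariant derivative are
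\begin{align}
V&=\lambda_H(H^\dagger H)^2+\lambda(\Phi^\dagger\Phi)^2
 +\lambda'(\Phi^\dagger\Phi)(H^\dagger H),\\
D_\mu&=\partial_\mu+ig_YYB_\mu+i(\tilde gY+gQ)B'_\mu .
\end{align}
We write
\begin{equation}
g\equiv g_{B-L},\qquad \epsilon\equiv\tilde g/g,\qquad \kappa\equiv1/(16\pi^2).
\end{equation}
Gauging $Q+xY$ instead of $Q$ shifts $\epsilon$ by $x$, so all these U(1)$'$
models are covered.

The flat potential condition is
\begin{equation}
\lambda_H(\Lambda)=\lambda'(\Lambda)=0,\qquad
\Lambda=2.435\times10^{18}\ {\rm GeV}.
\end{equation}
Our derivation uses only $\lambda'(\Lambda)=0$. The other condition selects the
top quark mass.

The CW mechanism gives $\langle\Phi\rangle=M/\sqrt2$, where $M$ can be adjusted
through $\lambda(\Lambda)$. The new boson masses are \cite{IOO,DOP}
\begin{equation}
m_{Z'}=2gM,\qquad m_\phi^2=\kappa\,(96g^4-{\rm Tr}\,Y_N^4)M^2. \label{masses}
\end{equation}
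We match to the SM at $\mu_0=m_{Z'}$ and put $t=\ln(\mu/\mu_0)$ and
$L=\ln(\Lambda/\mu_0)$. A subscript 0 denotes a value at $\mu_0$.

\subsection{Running of the gauge mixing}

It is convenient to move the gauge couplings into the kinetic matrix $K$, whose
one-loop running is linear \cite{ACQ}:
\begin{equation}
K_{YY}=\frac1{g_Y^2},\quad K_{YQ}=-\frac{\epsilon}{g_Y^2},\quad
K_{QQ}=\frac1{g^2}+\frac{\epsilon^2}{g_Y^2},\qquad
\frac{dK_{ab}}{dt}=-2\kappa b_{ab}. \label{K}
\end{equation}
Here $b_{YY}=41/6$, $b_{YQ}=16/3$ and $b_{QQ}=12$. With $c=b_{YQ}/b_{YY}=32/41$,
it follows that
\begin{equation}
\frac{\epsilon+c}{g_Y^2}={\rm const},\qquad
\frac{d\ln g}{dt}=\kappa g^2\left[\frac{964}{123}+\frac{41}{6}(\epsilon+c)^2\right].
\label{run}
\end{equation}
Thus $\epsilon$ can vanish at one scale at most.

By \emph{weak coupling} we mean the limit $g,Y_N,\lambda\to0$ at fixed
$\epsilon$. In this limit $b_{YY}$ and $b_{YQ}$ depend only on SM couplings, and
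the two-loop term of $b_{YQ}$ is
$\kappa(\frac{16}3g_3^2+6g_2^2+\frac{82}9g_Y^2-\frac53y_t^2)$. By
Eq.~(\ref{K}), any two solutions for $\epsilon$ differ by a multiple of $g_Y^2$.
The general solution is therefore
\begin{equation}
\epsilon(\mu)=e(\mu)+\xi\,a(\mu),\qquad
a(\mu)=\frac{g_Y^2(\mu)}{g_Y^2(5\,{\rm TeV})}, \label{family}
\end{equation}
where $\xi$ is a constant and $e$ is the solution with $e(5\,{\rm TeV})=-0.2$.
The two-loop terms change $e$ by less than $10^{-3}$ relative to
Eq.~(\ref{run}).

\subsection{Sum rule for the Higgs mass parameter}

Separating the terms that contain $\lambda'$ from those that do not, we write
\begin{equation}
\frac{d\lambda'}{dt}=(\gamma_H+\gamma_\Phi)\lambda'+\kappa g^4s,\qquad
s=A\epsilon^2-B\epsilon-C. \label{beta}
\end{equation}
The two-loop $\overline{\rm MS}$ beta function \cite{CDM}, in our normalization
of $Y_N$, gives
\begin{align}
A&=12-\kappa\Big[76y_t^2+45g_2^2+\tfrac{713}3g_Y^2-120\lambda_H
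 +g^2\big(656+\tfrac{1024}3\epsilon+\tfrac{713}3\epsilon^2\big)
 -80\lambda-12\,{\rm Tr}\,Y_N^2\Big],\nonumber\\
B&=\kappa\big(160y_t^2+\tfrac{512}3g_Y^2\big),\qquad C=64\kappa y_t^2 .
\label{ABC}
\end{align}
The function $\gamma_H$ is the anomalous dimension of the SM Higgs mass term, and
$\gamma_\Phi$ is the remainder. At one loop,
\begin{equation}
\gamma_H=\kappa\big(12\lambda_H+6y_t^2-\tfrac92g_2^2-\tfrac32g_Y^2\big),\qquad
\gamma_\Phi=\kappa\big(8\lambda+4\lambda'+{\rm Tr}\,Y_N^2-24g^2-\tfrac32\tilde g^2\big).
\label{gamma}
\end{equation}
Along the actual trajectory of the couplings, define the positive weights
\begin{equation}
W(\mu)=\exp\Big(-\int_{5\,{\rm TeV}}^{\mu}\gamma_H\,d\ln\mu'\Big),\qquad
U(t)=\frac{g^4(t)}{g_0^4}\exp\Big(-\int_0^t\gamma_\Phi\,dt'\Big).
\end{equation}
Integrating Eq.~(\ref{beta}) with $\lambda'(\Lambda)=0$ gives
\begin{equation}
W_0\lambda'_0=-\kappa g_0^4\int_0^LUWs\,dt. \label{portal}
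\end{equation}

Two-loop running must be accompanied by one-loop matching. In a background
$H^\dagger H=h^2/2$, the heavy vector has squared mass
$X=m_{Z'}^2+\tilde g^2h^2/4+O(h^4)$. It contributes
$\frac34\kappa X^2[\ln(X/\mu^2)-\frac56]$ to the potential, whose $h^2$ term at
$\mu=\mu_0$ is $-\frac12\kappa g^2\tilde g^2M^2h^2$. The SM mass term
$-\frac12m^2H^\dagger H$ therefore has
\begin{equation}
m^2(\mu_0)=-(\lambda'_0-2\kappa g_0^4\epsilon_0^2)M^2 .
\end{equation}
We drop multiplicative corrections of order $\kappa g^2$ here and in
Eq.~(\ref{masses}). They vanish at weak coupling.

In the SM, $W(\mu)m^2(\mu)=m^2(5\,{\rm TeV})\equiv\bar m^2$. Combining the last
two equations, we obtain the sum rule
\begin{equation}
g_0\,m_{Z'}=\frac{8\pi\bar m}{\sqrt F},\qquad
F=2W_0\epsilon_0^2+\int_0^LUW\,(A\epsilon^2-B\epsilon-C)\,dt. \label{sum}
\end{equation}
Equivalently, $\bar m^2=\kappa g_0^4M^2F$. The portal triggers electroweak
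symmetry breaking only if $F>0$. The leading logarithmic (LL) approximation has
$A=12$, $B=C=0$ and no matching term.

\subsection{The top quark term}

Since $C$ is decisive below, we check it directly and compute the accompanying
finite part. Set $\tilde g=0$ and $d=4-2\delta$. The top loop in the Euclidean
$Z'$ self-energy is
\begin{equation}
\Pi_T(k^2)=\frac83\kappa g^2k^2\,e^{\gamma_E\delta}\,\Gamma(\delta)
\int_0^1dx\,x(1-x)\left[\frac{\mu^2}{m_t^2+x(1-x)k^2}\right]^\delta .
\end{equation}
To first order in $\delta$, its term linear in $m_t^2=y_t^2h^2/2$ is
$-\frac83\kappa g^2m_t^2(1+2\delta)(\mu^2/k^2)^\delta$. We close the $Z'$ line
using
\begin{equation}
\int_k\frac{(\mu^2/k^2)^\delta}{k^2+m_{Z'}^2}
=-\kappa m_{Z'}^2\,\frac{1+\delta}{2\delta}
\Big(\frac{\mu^2}{m_{Z'}^2}\Big)^{2\delta}+O(\delta),
\end{equation}
where $\int_k$ is the $\overline{\rm MS}$ loop integral. After subtraction of the
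pole,
\begin{equation}
\Delta V=\frac{d-1}2\int_k\frac{\Pi_T}{k^2+m_{Z'}^2}
=8\kappa^2g^4y_t^2M^2h^2\Big(\frac76-\ln\frac{m_{Z'}^2}{\mu^2}\Big). \label{top}
\end{equation}
The sum $\frac14\lambda'M^2h^2+\Delta V$ is independent of $\mu$ only if
$d\lambda'/dt$ contains $-64\kappa^2g^4y_t^2$. This confirms $C$, including its
sign, which is opposite to that of the one-loop term. The constant $7/6$ lies
beyond NLL order, and we use it only to estimate the error.

\section{Scale of $B-L$ symmetry breaking}

\subsection{Leading logarithms}

At LL order there is a closed-form bound for every mixing and every $g$. Suppose
that ${\rm Tr}\,Y_N^2+8\lambda\le55g^2$ between $\mu_0$ and $\Lambda$. This is a
mild condition: at $\mu_0$, the CW mechanism requires $\lambda=O(\kappa g^4)$,
and $m_\phi^2>0$ gives ${\rm Tr}\,Y_N^2<17g^2$. Then
\begin{equation}
F_{\rm LL}\ge12\,wL\sigma^2,\qquad
\sigma^2=c^2\left[1-\frac{u\ln^2u}{(1-u)^2}\right],\qquad
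u=\frac{g_Y^2(\mu_0)}{g_Y^2(\Lambda)}, \label{LL}
\end{equation}
where $w$ is the minimum of $W$ on the interval.

To prove this, note that $s\ge0$, so that $\lambda'\le0$ below $\Lambda$.
Eqs.~(\ref{run}) and (\ref{gamma}) then give
\begin{equation}
\frac{d\ln U}{dt}\ge\kappa\Big[\Big(4\cdot\frac{964}{123}+24\Big)g^2
-{\rm Tr}\,Y_N^2-8\lambda\Big]\ge0 .
\end{equation}
Hence $U\ge1$ and $F_{\rm LL}\ge12wL\langle\epsilon^2\rangle$, where the brackets
denote the average over $t$. The variable $z=g_Y^2(\mu_0)/g_Y^2(\mu)$ falls
linearly in $t$ from 1 to $u$, and $\epsilon=\rho/z-c$ with $\rho=\epsilon_0+c$.
Therefore
\begin{equation}
\langle\epsilon^2\rangle=\frac{\rho^2}{u}-2\rho c\,\frac{\ln(1/u)}{1-u}+c^2 .
\label{avg}
\end{equation}
The minimum over $\rho$ is $\sigma^2$, which proves Eq.~(\ref{LL}).

\subsection{Next-to-leading logarithms}

At weak coupling $U=1$, and $A$, $B$, $C$ and $W$ are functions of SM couplings.
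Eq.~(\ref{family}) gives $Ws=p\xi^2+q\xi+r$, with
\begin{equation}
p=WAa^2,\qquad q=Wa(2Ae-B),\qquad r=W(Ae^2-Be-C).
\end{equation}
Hence $F$ is exactly quadratic in the mixing:
\begin{equation}
F=F_2\xi^2+F_1\xi+F_c,\qquad
(F_2,F_1,F_c)=2W_0\,(a_0^2,\,2a_0e_0,\,e_0^2)+\int_0^L(p,q,r)\,dt .
\end{equation}
Since $F_2>0$, it takes every value from $F_{\min}=F_c-F_1^2/(4F_2)$ upward. This
gives our main result. \emph{At weak coupling and NLL order, a pair $(g,m_{Z'})$
reproduces the Higgs mass parameter for some gauge mixing if and only if}
\begin{equation}
g^2m_{Z'}^2\,F_{\min}(m_{Z'})\le64\pi^2\bar m^2 . \label{main}
\end{equation}
When the inequality is strict, exactly two mixings do so.

To evaluate $F$ we take $M_h=125.15$ GeV and $M_t=171.2$ GeV, for which
$\lambda_H$ vanishes near the Planck scale. At $\mu=M_t$, Ref.~\cite{Buttazzo}
gives
\begin{equation}
y_t=0.9250,\quad g_3=1.1676,\quad g_2=0.6477,\quad g_Y=0.3581,\quad
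\lambda_H=0.126,\quad m=131.2\ {\rm GeV}.
\end{equation}
Integrating the two-loop SM equations gives Table~\ref{tab:SM} and
\begin{equation}
\bar m=136.4\ {\rm GeV},\qquad 8\pi\bar m=3.43\ {\rm TeV}.
\end{equation}
As a check, the same integration gives $(y_t,g_3,g_2)=(0.373,0.487,0.505)$ at
$1.22\times10^{19}$ GeV. The three-loop values of \cite{Buttazzo} are
$(0.372,0.487,0.506)$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccccc|cr|crr}
$k$&$y_t^2$&$g_3^2$&$g_2^2$&$g_Y^2$&$\lambda_H$&$W$&$e$&$p$&$q$&$r$\\ \hline
0&0.617&0.961&0.398&0.1333&0.078&1.000&$-0.2000$&11.45&$-5.348$&$0.3617$\\
1&0.458&0.703&0.373&0.1402&0.046&0.946&$-0.1700$&12.04&$-4.503$&$0.2378$\\
2&0.362&0.555&0.351&0.1479&0.027&0.920&$-0.1368$&13.05&$-3.755$&$0.1295$\\
3&0.298&0.458&0.332&0.1564&0.015&0.908&$-0.0997$&14.43&$-2.953$&$0.0371$\\
4&0.251&0.391&0.314&0.1660&0.008&0.905&$-0.0581$&16.21&$-2.001$&$-0.0340$\\
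5&0.215&0.340&0.299&0.1769&0.004&0.909&$-0.0111$&18.47&$-0.802$&$-0.0739$\\
6&0.187&0.302&0.284&0.1892&0.001&0.917&$0.0425$&21.32&$0.763$&$-0.0658$\\
7&0.164&0.271&0.271&0.2033&0.000&0.929&$0.1040$&24.94&$2.855$&$0.0169$\\
8&0.145&0.246&0.260&0.2198&0.000&0.943&$0.1756$&29.54&$5.694$&$0.2159$
\end{tabular}
\end{center}
\caption{Running couplings and weak-coupling integrands at
$\mu_k=5\,{\rm TeV}\times\exp(4.227k)$, so that $\mu_8=\Lambda$. The entries for
$\lambda_H$ are accurate to about $0.002$.}
\label{tab:SM}
\end{table}

Table~\ref{tab:F} shows the integrals. We used Boole's rule on blocks of four
intervals and Simpson-type rules on the remaining ones. Doubling the step changes
$F_{\min}$ at 5 TeV by $0.01$. As a further check, Eq.~(\ref{LL}) with $L=33.8$,
$u=0.607$ and $w=0.905$ gives $F_{\rm LL}\ge4.6$, close to the tabulated minimum
$4.76$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|crr|rc|c|cc}
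$m_{Z'}$ [GeV]&$F_2$&$F_1$&$F_c$&$F_{\min}$&$\epsilon_0$ at minimum&
$F_{\min}^{\rm LL}$&LL bound&NLL bound\\ \hline
$5.0\times10^3$&596.1&$-44.84$&$2.204$&$1.36$&$-0.162$&4.76&1.6&2.9\\
$3.4\times10^5$&546.8&$-23.97$&$0.918$&$0.66$&$-0.147$&3.33&1.9&4.2\\
$2.3\times10^7$&494.1&$-6.39$&$0.126$&$0.11$&$-0.130$&2.21&2.3&uncertain\\
$1.6\times10^9$&436.3&$7.95$&$-0.237$&$-0.27$&$-0.110$&1.36&2.9&none\\
$1.1\times10^{11}$&372.1&$18.66$&$-0.246$&$-0.48$&$-0.089$&0.74&4.0&none
\end{tabular}
\end{center}
\caption{The function $F$ at weak coupling, with $\mu_0$ at the nodes
$k=0,\dots,4$. The last two columns are the upper bounds on $g\,m_{Z'}$ in TeV.}
\label{tab:F}
\end{table}

The NLL terms lower the minimum at 5 TeV from $4.76$ to $1.36$. Almost all of the
change comes from $\int WC\,dt=3.7$. This large effect does not signal a failure
of perturbation theory. On the minimizing trajectory, $\epsilon$ crosses zero and
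is itself generated by a loop, whereas the top quark term needs no mixing.

For $m_{Z'}$ near 5 TeV, the first row gives $F=596(\epsilon_0+0.162)^2+1.36$, or
\begin{equation}
m_{Z'}=\frac{140\ {\rm GeV}}{\sqrt{(\tilde g+0.162\,g)^2+(0.048\,g)^2}} .
\label{curve}
\end{equation}
This extends the curve of \cite{IO,Orikasa} to all mixings. For $\epsilon_0=0$ it
gives $g\,m_{Z'}=0.83$ TeV, compared with $0.69$ TeV at LL order. For the
U(1)$_\chi$ model, $\epsilon(\Lambda)=-4/5$, it gives $0.22$ TeV. The numerical
solution in \cite{HY} has $m_{Z'}=3.7$ TeV at $g=0.055$, that is, $0.20$ TeV.
There the Higgs mass term is fixed by the tree-level minimum condition, which
lowers $\bar m$ by about this proportion.

Between the first two rows of Table~\ref{tab:F}, Eq.~(\ref{main}) is well
approximated by
\begin{equation}
g\,m_{Z'}\le\frac{3.43\ {\rm TeV}}{\sqrt{1.36-0.17\ln(m_{Z'}/5\,{\rm TeV})}} .
\label{bound}
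\end{equation}
For $g=0.1$, for example, the low-mass solutions end at $m_{Z'}\simeq34$ TeV.

The finite term in Eq.~(\ref{top}) would shift $F$ by
$-\frac{112}3\kappa y_t^2=-0.15$ at 5 TeV, which is 4\% of the NLL correction. We
allow 10\% of that correction for all higher orders. This is an estimate and not a
bound. It gives errors of $0.34$, $0.27$, $0.21$, $0.16$ and $0.12$ on the five
values of $F_{\min}$, so only the sign of the third is in doubt.

Raising $M_t$ by 1 GeV raises $y_t^2$ by about 2\% and lowers $F_{\min}$ at 5 TeV
by about $0.07$. The results therefore change little if one keeps only
$\lambda'(\Lambda)=0$ and uses the measured $M_t\simeq172.6$ GeV. They do not
relieve the known tension between that value and $\lambda_H(\Lambda)=0$
\cite{Buttazzo,KPZ}.

\subsection{Sign of the portal}

Table~\ref{tab:F} shows that $F_{\min}$ crosses zero near $10^8$ GeV, with an
uncertainty of about one decade. For $m_{Z'}\ge10^{12}$ GeV, its negativity can
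be shown without quadrature.

In that range, Table~\ref{tab:SM} gives
\begin{equation}
0.90<W<0.95,\quad A<12,\quad |WB-0.375|<0.035,\quad C>0.058,\quad u>0.775 .
\end{equation}
The last inequality implies $\sigma<0.058$. Take the trajectory that minimizes
Eq.~(\ref{avg}). Stationarity in $\rho$ means
$\langle\epsilon(\epsilon+c)\rangle=0$, so $\langle\epsilon\rangle=-\sigma^2/c$.
Using also $\langle|\epsilon|\rangle\le\sigma$, we find
\begin{equation}
\langle Ws\rangle<0.95\cdot12\,\sigma^2+0.375\,\frac{\sigma^2}c+0.035\,\sigma
-0.90\cdot0.058<-0.009 .
\end{equation}
This trajectory crosses zero, so $|\epsilon_0|\le c(1-u)$. The right side is below
both $0.18$ and $0.015L$, and the matching term is thus below $0.006L$. It follows
that $F_{\min}<-0.003L$.

There is consequently an interval of mixings in which the Higgs doublet acquires a
positive squared mass. At $m_{Z'}=1.1\times10^{11}$ GeV, Table~\ref{tab:F} gives
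$-0.134<\epsilon_0<-0.045$. Just outside this interval $F$ is positive and
arbitrarily small, so the observed Higgs mass can be obtained with a very heavy
$Z'$ boson. These solutions are absent at LL order, and they require a finely
tuned mixing.

The wrong sign can also occur at the TeV scale. Ref.~\cite{HIO} proposed a model
in which only one generation carries $B-L$ and $\tilde g(\Lambda)=0$, and found
electroweak breaking at one loop. Suppose that this generation contains the top
quark. Both $b_{YQ}$ and the $g_Y^2$ term of $B$ come from the mixed vacuum
polarization and are proportional to $\sum YQ$, so they are divided by three. The
top quark terms are unchanged. The trajectory is
$\epsilon=\frac13(e-0.1065\,a)$, and at the nine nodes
\begin{equation}
10^3s=-62,\ -36,\ -28,\ -29,\ -35,\ -43,\ -51,\ -57,\ -59 .
\end{equation}
The source is negative throughout the range. It remains so if finite $g$ and $Y_N$
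raise $A$ to 13 and lower $y_t^2$ by 10\%. Eq.~(\ref{portal}) then gives
$\lambda'>0$ whatever the weight $U$. The matching term,
$2\epsilon_0^2\simeq0.02$, is outweighed within about one unit of $t$. At weak
coupling $F=-1.3$, whereas $F_{\rm LL}=+1.7$. In this version of the model the
portal does not break the electroweak symmetry.

\subsection{Gauge coupling comparable to $g_Y$}

We return to three charged generations. For $g\sim g_Y$, the case emphasized in
\cite{Orikasa}, the weight $U$ is important. We evaluate Eq.~(\ref{sum}) with small
$Y_N$ for two couplings. One is $\alpha_{B-L}=0.008$, the value used in the LHC
study of \cite{Orikasa}. The other is $g=0.36\simeq g_Y$.

The running of $g$ follows from Eq.~(\ref{K}), with the two-loop terms of
\cite{CDM}. The singlet coupling starts from its CW value
$\lambda_0=16\kappa g_0^4$ and obeys
\begin{equation}
\frac{d\lambda}{dt}=\kappa(96g^4-48g^2\lambda+20\lambda^2)
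+\kappa^2(-7168g^6+2112g^4\lambda+448g^2\lambda^2-240\lambda^3).
\end{equation}
We add the dominant two-loop terms $\kappa^2(672g^4+256g^2\lambda-40\lambda^2)$ to
$\gamma_\Phi$, and the term
$-\kappa g^2(\frac23+\frac53\epsilon+\frac{17}{12}\epsilon^2)$ to $d\ln y_t/dt$.
The resulting change of $W$ is below 1\% and is neglected.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccccr|ccccr}
&\multicolumn{5}{c|}{$\alpha_{B-L}=0.008$, $\epsilon_0=-0.21$}
&\multicolumn{5}{c}{$g_0=0.36$, $\epsilon_0=-0.22$}\\
$k$&$g^2$&$\lambda$&$y_t^2$&$U$&$s$&$g^2$&$\lambda$&$y_t^2$&$U$&$s$\\ \hline
0&0.101&0.00&0.617&1.00&$0.400$&0.130&0.00&0.617&1.00&$0.450$\\
1&0.106&0.03&0.457&1.19&$0.287$&0.140&0.04&0.456&1.26&$0.334$\\
2&0.113&0.05&0.360&1.44&$0.175$&0.151&0.08&0.360&1.60&$0.215$\\
3&0.121&0.08&0.295&1.75&$0.070$&0.166&0.13&0.294&2.07&$0.104$\\
4&0.131&0.11&0.248&2.15&$-0.015$&0.184&0.18&0.247&2.75&$0.011$\\
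5&0.142&0.14&0.211&2.71&$-0.069$&0.208&0.24&0.210&3.76&$-0.055$\\
6&0.157&0.18&0.183&3.49&$-0.076$&0.240&0.32&0.181&5.41&$-0.077$\\
7&0.176&0.22&0.159&4.65&$-0.012$&0.286&0.44&0.157&8.33&$-0.035$\\
8&0.201&0.28&0.139&6.50&$0.156$&0.361&0.61&0.137&14.3&$0.099$
\end{tabular}
\end{center}
\caption{Integrands at finite gauge coupling for $\mu_0=5$ TeV, close to the
minimum of $F$.}
\label{tab:g}
\end{table}

Table~\ref{tab:g} gives the integrands. To expand about these points we use
\begin{equation}
\frac{\partial\epsilon}{\partial\epsilon_0}=a,\qquad
\frac{\partial g^{-2}}{\partial\epsilon_0}
=-\frac{2(\epsilon-\epsilon_0)}{g_Y^2(\mu_0)},
\end{equation}
which follow from Eq.~(\ref{K}), and include the induced changes of $U$ and $A$.
Boole's rule then gives
\begin{align}
\alpha_{B-L}=0.008:&\quad F\simeq3.0+1.9\times10^3(\epsilon_0+0.207)^2,
&m_{Z'}^{\max}&\simeq6.3\ {\rm TeV},\label{b1}\\
g=0.36:&\quad F\simeq3.2+3.0\times10^3(\epsilon_0+0.220)^2,
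&m_{Z'}^{\max}&\simeq5.4\ {\rm TeV}.
\end{align}
Here $m_{Z'}^{\max}$ is the largest mass among the TeV-scale solutions. Its
estimated higher-order error is about 1 TeV. With the LL source the minima of $F$
would be 11 and 14, and the masses $3.3$ and $2.5$ TeV.

These are evaluations at two couplings. We have proved a bound uniform in $g$ and
$Y_N$ only at LL order.

\section{Phenomenology}

We first consider the singlet scalar. Eqs.~(\ref{masses}) and (\ref{sum}) give
\begin{equation}
m_\phi^2=\Big(96-\frac{{\rm Tr}\,Y_N^4}{g^4}\Big)\frac{\bar m^2}F,\qquad
m_\phi\le\frac{1.34\ {\rm TeV}}{\sqrt F}.
\end{equation}
At weak coupling this limit has no explicit dependence on $g$. For
$\epsilon_0=0$ and $m_{Z'}$ near 5 TeV it is $0.32$ TeV. For arbitrary mixing it
rises from $1.1$ to $1.6$ TeV as $m_{Z'}$ goes from 5 to 340 TeV. A flat potential
thus keeps the scalar near or below the TeV scale even when the $Z'$ boson is far
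heavier.

We next consider the $Z'$ boson at the LHC. The CMS Run 2 dilepton search excludes
masses below $5.15$ TeV for a sequential $Z'$ and $4.56$ TeV for $Z'_\psi$
\cite{CMS}. From newer data, Ref.~\cite{KPZ} infers a limit of about $6.3$ TeV for
$g=0.36$ and no mixing. The LL masses found above lie far below these limits, so a
one-loop analysis would reject $g\sim g_Y$ for every mixing. The NLL masses lie at
the present limits. Deciding whether they survive requires a recast for nonzero
mixing, which we have not performed.

Such a $Z'$ boson has a predicted mixing. For $\alpha_{B-L}=0.008$, a mass above
5 TeV requires $F<4.7$, and Eq.~(\ref{b1}) gives
\begin{equation}
-0.24\lesssim\tilde g/g\lesssim-0.18 .
\end{equation}
The left- and right-handed charged leptons couple to the $Z'$ with
$c_L=-g(1+\epsilon_0/2)$ and $c_R=-g(1+\epsilon_0)$. Hence
\begin{equation}
1.23\lesssim c_L^2/c_R^2\lesssim1.34,
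\end{equation}
whereas the ratio is 1 for the mixing chosen in \cite{IO,Orikasa}. It is the ratio
of the left-left and right-right contact interactions in $e^+e^-\to\mu^+\mu^-$.
A measurement with polarized beams at the ILC would therefore test the flat
potential hypothesis.

\begin{thebibliography}{99}
\bibitem{Bardeen} W.~A.~Bardeen, FERMILAB-CONF-95-391-T (1995).
\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).
\bibitem{IOO} S.~Iso, N.~Okada and Y.~Orikasa, Phys.\ Lett.\ B {\bf 676}, 81 (2009);
 Phys.\ Rev.\ D {\bf 80}, 115007 (2009).
\bibitem{IO} S.~Iso and Y.~Orikasa, PTEP {\bf 2013}, 023B08, arXiv:1210.2848.
\bibitem{Orikasa} Y.~Orikasa, ``Classically conformal $B-L$ extended Standard Model
 and phenomenology,'' arXiv preprint (April 2013).
\bibitem{CJL} E.~J.~Chun, S.~Jung and H.~M.~Lee, Phys.\ Lett.\ B {\bf 725}, 158
 (2013), and corrigendum.
\bibitem{HIO} M.~Hashimoto, S.~Iso and Y.~Orikasa, arXiv:1310.4304; arXiv:1401.5944.
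\bibitem{HY} N.~Haba and Y.~Yamaguchi, arXiv:1504.05669.
\bibitem{DOP} A.~Das, N.~Okada and N.~Papapietro, Eur.\ Phys.\ J.\ C {\bf 77}, 122
 (2017); A.~Das, S.~Oda, N.~Okada and D.~Takahashi, arXiv:1605.01157.
\bibitem{CDM} C.~Corian\`o, L.~Delle Rose and C.~Marzo, JHEP {\bf 02}, 135 (2016),
 arXiv:1510.02379.
\bibitem{KPZ} J.~H.~Kwapisz, P.~Przyby{\l}a and B.~Zglinicki, arXiv:2612.40851.
\bibitem{BLT} T.~de Boer, M.~Lindner and A.~Trautner, arXiv:2407.15920.
\bibitem{ACQ} F.~del Aguila, G.~D.~Coughlan and M.~Quir\'os, Nucl.\ Phys.\ B
 {\bf 307}, 633 (1988).
\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013),
 arXiv:1307.3536v4.
\bibitem{CMS} CMS Collaboration, JHEP {\bf 07}, 208 (2021).
\end{thebibliography}

\end{document}
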